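\documentclass[11pt,a4paper]{amsart}
\usepackage[hmargin=2.4cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}

\title{Alexandrov's theorem for capillary hypersurfaces in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact embedded hypersurface of constant mean curvature in a convex Euclidean cone is shown to be totally umbilical exactly when the cosine of its contact angle is a linear function of the normal to the wall. This yields Alexandrov's theorem in circular and simplicial cones for all contact angles. There are versions for hyperbolic space, for the hemisphere and for higher order mean curvatures. The proof uses a reflection that sends points to balls.
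\end{abstract}

\maketitle

\section{Introduction}

A basic question in capillarity is to find all the equilibrium shapes of a drop in a given container. In the absence of gravity, the free surface of the drop has constant mean curvature and meets the walls at prescribed angles. The model answer is due to Alexandrov and Wente.

\begin{theorem}[\cite{Al,We}]
Let $\Sigma^n\subset\R^{n+1}$ be a compact connected embedded hypersurface of constant mean curvature. If $\Sigma$ is closed, it is a sphere. If it lies in a half-space and meets the bounding hyperplane at a constant angle, it is a spherical cap.
\end{theorem}

The next containers to consider are the convex cones. When the cone is pointed, no family of parallel planes is orthogonal to its walls, and the method of moving planes breaks down. The integral method of Ros and Montiel \cite{Ro,MR} still applies to right angles, as Choe and Park showed.

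\begin{theorem}[\cite{CP}]\label{thm:CP}
A compact embedded hypersurface of constant $r$-th mean curvature that meets the boundary of a convex piecewise smooth cone orthogonally is part of a sphere.
\end{theorem}

For other angles the published results need further hypotheses. Some are topological: Finn and McCuan \cite{FM} treated discs in dihedral and trihedral angles, and McCuan \cite{Mc} and Park \cite{P1} treated annuli in wedges. For a surface of arbitrary topology spanning a triangular pyramid, Park \cite{P2} compared the wetted areas with those of the spherical solution. In a circular cone of $\R^3$, L\'opez and Pyo \cite{LP} obtained sphericity under the assumption of nonpositive mean curvature (see also \cite{LX} for minimal hypersurfaces on rotational supports).

The remaining results go through Heintze--Karcher inequalities and restrict the angles. Let $W$ be the cone, $N$ its outward normal, $\Omega$ the region enclosed by $\Sigma$ and $\nu$ the normal of $\Sigma$ pointing out of $\Omega$. The contact angle along $\Gamma=\partial\Sigma$ is given by $\cos\theta=-\ip\nu N$. Consider the condition
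\begin{equation}\label{eq:k}
\cos\theta=\ip kN\quad\text{along }\Gamma,\qquad\text{for a constant vector }k\in\R^{n+1}.
\end{equation}
For polyhedral cones with independent normals, Jia, Wang, Xia and Zhang \cite{JWXZ} proved that
\begin{equation}\label{eq:HK}
\int_\Sigma\frac{1+\ip k\nu}{H_\Sigma}\,dA\ge\frac{n+1}n|\Omega|
\end{equation}
if $H_\Sigma>0$, $|k|\le1$ and, when there are more than two faces, $\Sigma$ avoids the edges. They deduced an Alexandrov theorem for two faces. The sharp inequality of Wang and Xia \cite{WX2} in a half-ball has a similar smallness condition. Guimar\~aes \cite{Gu} recently obtained an Alexandrov theorem in substatic manifolds, for smooth supports and $\theta\le\pi/2$. In a circular cone of half-angle $\gamma$ the condition $|k|\le1$ reads $|\theta-\pi/2|\le\gamma$, so for a narrow cone it leaves out nearly all angles.

Our main result is that \eqref{eq:k} alone characterizes the umbilical hypersurfaces, in every convex cone. It holds in Euclidean space, in hyperbolic space, and in the open hemisphere centred at the vertex. We use the conformal model in which the vertex is the origin, so that cones and angles are the Euclidean ones. The word \emph{transversal}, defined in Section~\ref{sec:prelim}, means that $\Sigma$ is compact, connected, embedded, $C^1$ up to its boundary, and transverse to the faces and edges that it meets.

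\begin{main}\label{A}
Let $W$ be a convex cone in $\R^{n+1}$, $\mathbb H^{n+1}$ or $\mathbb S^{n+1}_+$, $n\geq2$, and let $\Sigma$ be a transversal hypersurface in $W$ with constant mean curvature $H_\Sigma$. In the two non-Euclidean cases assume that $H_\Sigma>0$. Then $\Sigma$ is totally umbilical if and only if \eqref{eq:k} holds.
\end{main}

Nothing is assumed about the size of $k$, the topology or stability of $\Sigma$, or the way in which $\Gamma$ lies on the walls. For constant angles we obtain the following classification.

\begin{main}\label{B}
Let $W$ and $\Sigma$ be as in Theorem~\ref{A}, with $\Gamma\ne\emptyset$.
\begin{enumerate}
\item[(i)] If $W$ is a circular cone of half-angle $\gamma\in(0,\frac\pi2)$ and the contact angle is any constant $\theta\in(0,\pi)$, then $\Sigma$ is totally umbilical and rotationally symmetric about the axis.
\item[(ii)] If $W$ is a simplicial cone and the contact angles on its $n+1$ faces are any constants $\theta_i\in(0,\pi)$, then $\Sigma$ is totally umbilical.
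\end{enumerate}
\end{main}

The method also extends Theorem~\ref{thm:CP} for the higher order mean curvatures $H_r$. The hypothesis on $k$ below says that the ball of centre $k$ and radius one, whose boundary makes the prescribed angles, meets the cone.

\begin{main}\label{C}
Let $\Sigma$ be a transversal hypersurface in a convex cone $W\subset\R^{n+1}$, with bounded second fundamental form. Suppose that \eqref{eq:k} holds with $\operatorname{dist}(k,W)<1$. If $H_r$ is constant for some $2\le r\le n$, then $\Sigma$ is part of a sphere.
\end{main}

One might try to reach these results by extending \eqref{eq:HK}. Indeed, after Corollary~4.7 of \cite{Gu} its weighted form is expected to hold whenever the ambient space carries the appropriate static potentials. This already fails in the Euclidean half-ball, so the smallness condition of \cite{WX2} cannot simply be dropped.

\begin{main}\label{D}
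For each $\theta\in(0,\frac\pi2)$ there is an embedded hypersurface in the unit ball, with contact angle $\theta$, $H_\Sigma>0$ and $\overline\Omega\subset\{x_{n+1}>0\}$, such that
\[
\int_\Sigma\frac{x_{n+1}+\cos\theta\,\nu_{n+1}}{H_\Sigma}\,dA<\frac{n+1}n\int_\Omega x_{n+1}\,dx .
\]
\end{main}

We use a reflection instead. To describe it, take $H_\Sigma=n$ in $\R^{n+1}$ and move the origin to $k$. Given $\rho>0$, a point $x$ with $|x|^2>1+\rho^2$ is sent to the \emph{ball}
\[
B(tx,1-t),\qquad t=\frac{\rho^2}{|x|^2-1}.
\]
Unless $\Sigma$ is umbilical, the balls produced from $\Omega$ never cross $\Sigma$ as $\rho$ decreases, provided that in one case we discard a region around the vertex. This gives a sign to the integrand of Minkowski's formula, which is a contradiction.

The reflection comes from Lorentzian geometry, although the proofs do not use this. Balls of radius less than one are points of de Sitter space, $\Sigma$ is marginally trapped there, and the map above is an isometry. The comparison we need is then akin to Galloway's maximum principle for null hypersurfaces \cite{Ga}. Ordinary inversions were introduced into capillarity by McCuan \cite{Mc} and used in \cite{P1,LP}, but they do not preserve the constancy of the mean curvature. We phrase the argument through a two-point function, in the manner of Andrews \cite{An} and Brendle \cite{Br}. Degenerate contacts are excluded by a barrier concentrated on a small set, an idea taken from Berestycki and Nirenberg \cite{BN}.

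Section~\ref{sec:prelim} contains the notation and a Minkowski formula. The barriers are built in Section~\ref{sec:def}, and the reflection principle is proved in Section~\ref{sec:refl}. The four theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$ and $\alpha\in\R$, and set
\[
M=\{x\in\R^{n+1}:|\alpha||x|^2<1\},\qquad \varpi=1+\alpha|x|^2,\qquad g=\varpi^{-2}\ip\cdot\cdot .
\]
Then $(M,g)$ has curvature $4\alpha$, and it is Euclidean space, hyperbolic space or an open hemisphere. All geometric notions below are Euclidean unless $g$ is mentioned. Let $W\subset\R^{n+1}$ be a closed convex cone with vertex $0$ and nonempty interior. Its normal cone at $x\in W$ is
\[
\cN_x=\{N:\ \ip Nx=0,\ \ip Ny\le0\text{ for all }y\in W\}.
\]

A compact connected set $\Sigma\subset W\cap M$ is a \emph{transversal hypersurface} if the following hold.
\begin{itemize}
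\item Near $\Sigma$ the cone is given by finitely many smooth inequalities $d_i\le0$, where $N_i=\nabla d_i$ has unit length on $\{d_i=0\}$. We put $I(x)=\{i:d_i(x)=0\}$.
\item $\Sigma$ is the intersection of $W$ with an embedded $C^1$ hypersurface, and it is smooth away from $\Gamma=\Sigma\cap\partial W$.
\item At each $x\in\Sigma$ the unit normal $\nu$ and the vectors $N_i$, $i\in I(x)$, are linearly independent.
\end{itemize}
Such a hypersurface divides $W$ into two closed regions meeting along $\Sigma$. We call the compact one $\Omega\subset M$ and the unbounded one $\Omega'$, and we let $\nu$ point into $\Omega'$. Condition \eqref{eq:k}, assumed from now on, means that
\[
\ip{\nu+k}{N_i}=0\qquad\text{for }x\in\Gamma,\ i\in I(x).
\]

Let $h(v,v')=\ip{D_v\nu}{v'}$, and identify forms with endomorphisms. The shape operator of $\Sigma$ for the metric $g$ is $\varpi h-2\alpha\ip x\nu I$, and $H_\Sigma$ is its trace. When $H_\Sigma$ is constant we write $H_\Sigma=n\kappa$ and
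\begin{equation}\label{eq:chi}
\chi=\varpi h-(2\alpha\ip x\nu+\kappa)I .
\end{equation}
Thus $\tr\chi=0$, and the zeros of $\chi$ are the umbilical points.

\begin{lemma}\label{lem:ray}
Let $y\in W$ and let $N\in\cN_y$ be a unit vector with $|\ip kN|\ge1$. Then $y\notin\Sigma$. If $y\ne0$, the ray $\{ty:t\ge0\}$ is disjoint from $\Omega$.
\end{lemma}

\begin{proof}
At a point of $\Sigma$ the normal cone is generated by the $N_i$, so its unit vectors satisfy $|\ip kN|=|\ip\nu N|<1$. Since $N\in\cN_{ty}$ for all $t\ge0$, the ray misses $\Sigma$. If $y\neq0$ it is connected and unbounded, so it misses $\Omega$.
\end{proof}

We say that the vertex is \emph{$k$-exceptional} if $0\in\Omega$ and some unit vector $N\in\cN_0$ has $\ip kN\le-1$. We define $(-k)$-exceptional in the same way.

\begin{lemma}\label{lem:vertex}
If the vertex is $(\pm k)$-exceptional, then every ray of $W$ meets the open ball $B(\pm k,1)$.
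\end{lemma}

\begin{proof}
The two signs are symmetric, so take the first. Put $m(N)=\max\{\ip Nz:z\in W,\ |z|=1\}$. On the connected set $\{|N|=1,\ \ip kN\le-1\}$ the function $m$ is nonpositive somewhere. If a ray of $W$ missed $B(k,1)$, a separating hyperplane would give a point of this set with $m\ge0$. Then $m(N)=0$ for some $N$ in the set, that is, $N\in\cN_z$ for some $z\ne0$. As $0\in\Omega$, this contradicts Lemma~\ref{lem:ray}.
\end{proof}

The next lemma rules out contacts on faces and edges of any codimension.

\begin{lemma}\label{lem:corner}
Let $\nu,\omega$ be unit vectors with $\omega=c\nu+\sum_{i\in I}c_iN_i$ and $c,c_i\ge0$. If $\ip{\omega-\nu}{N_i}<0$ for all $i\in I$, then $I=\emptyset$ and $\omega=\nu$.
\end{lemma}

\begin{proof}
We have $(1+c)(1-\ip\omega\nu)=\ip{\omega-\nu}{\omega-c\nu}\le0$. Hence $\omega=\nu$, and the strict inequalities force $I=\emptyset$.
\end{proof}

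For $\tau\in\R$ define
\begin{gather*}
\lambda=\kappa+\alpha\tau,\qquad \rho^2=\rho^2(\tau)=|k|^2-1+\lambda\tau,\\
\ell_\tau(x)=\lambda|x|^2-2\ip kx-\tau,\qquad P_\tau(x)=\tfrac12\nabla\ell_\tau=\lambda x-k .
\end{gather*}
The polynomial $\rho^2$ may take negative values. We have
\begin{equation}\label{eq:P}
|P_\tau|^2=1+\rho^2+\lambda\ell_\tau .
\end{equation}
On $M$ we can write
\[
\ell_\tau=(1-\alpha|x|^2)(q-\tau),\qquad\text{where}\quad q(x)=\frac{\kappa|x|^2-2\ip kx}{1-\alpha|x|^2}.
\]
Finally, let $P(x)=P_{q(x)}(x)$, and let $f=\ip P\nu-1$ on $\Sigma$. The two identities in the following proof are standard. Compare \cite{JWXZ} for the first and \cite{BdC,WX1} for the second.

\begin{lemma}\label{lem:mink}
If $H_\Sigma=n\kappa$ and $f$ does not change sign, then $\Sigma$ is totally umbilical.
\end{lemma}

\begin{proof}
Let $V=(1-\alpha|x|^2)/\varpi>0$. The field $T=\ip{\nu+k}\nu x-\ip x\nu(\nu+k)$ is tangent to $\Sigma$ and orthogonal to the $N_i$ along $\Gamma$. Its divergence is $n(1+\ip k\nu)-\ip x\nu\tr h$. Since $\tr\chi=0$, this gives
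\[
\operatorname{div}_\Sigma(\varpi^{-n}T)=-n\varpi^{-n}Vf .
\]
Integrate against a product of cutoff functions of $d_i/\varepsilon$. The error terms tend to zero with $\varepsilon$, because $\ip T{N_i}$ is continuous and vanishes where $d_i=0$. Hence $\int_\Sigma\varpi^{-n}Vf=0$, and so $f\equiv0$.

The field $X=(1-\alpha|x|^2)P=\kappa x-k-2\alpha\ip kxx+\alpha|x|^2k$ satisfies $\mathcal L_Xg=2\kappa Vg$, and $\operatorname{Hess}_gV=-4\alpha Vg$. Let $\mathcal J$ be the Jacobi operator of $\Sigma$ in $(M,g)$ and $\nu_g=\varpi\nu$. Then
\[
\mathcal J\,g(X,\nu_g)=n\kappa^2V-n\kappa\,\partial_{\nu_g}V,\qquad
\mathcal JV=(n\kappa^2+|\chi|^2)V-n\kappa\,\partial_{\nu_g}V .
\]
Since $Vf=g(X,\nu_g)-V$, we get $0=\mathcal J(Vf)=-V|\chi|^2$.
\end{proof}

\section{Barriers}\label{sec:def}

In this section and the next, $H_\Sigma=n\kappa$ and \emph{$\Sigma$ is not totally umbilical}. We deform $\Sigma$ so that the comparisons needed later become strict.

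Call a compact set $E\subset\Sigma$ \emph{thin} if it is covered by countably many sets
\[
\{z\in\Sigma:u_j(z)=0,\ |\nabla^\Sigma u_j(z)|\ge1\},\qquad u_j\in C_c^\infty(\R^{n+1}).
\]
The union $E_0$ of $\Gamma$ and the umbilical points is thin. For $\Gamma$ we use multiples of the $d_i$. On the connected analytic hypersurface $\Sigma\setminus\Gamma$, the function $|\chi|^2$ is analytic and not identically zero. So each of its zeros is a regular zero of one of its partial derivatives, in one of countably many charts.

\begin{lemma}\label{lem:eta}
Let $E$ be thin and $A,\varepsilon>0$. There is $\eta\in C^\infty(\R^{n+1})$ with $|\eta|+|D\eta|\le\varepsilon$ and $D^2\eta\ge-\varepsilon I$ everywhere, and with $\tr_\Sigma D^2\eta>A$ on $E$.
\end{lemma}

\begin{proof}
Put $\eta_j=\delta_j^{1/2}(\delta_j^2+u_j^2)^{1/2}$. For small $\delta_j>0$ it satisfies the first two bounds with $2^{-j}\varepsilon$ in place of $\varepsilon$. On the $j$-th set, $\tr_\Sigma D^2\eta_j\ge\delta_j^{-1/2}>A+n\varepsilon$. Finitely many of the open sets $\{\tr_\Sigma D^2\eta_j>A+n\varepsilon\}$ cover $E$, and we add the corresponding $\eta_j$.
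\end{proof}

Given a flow $\Phi_s$ preserving $W$, we write $\Sigma^s,\Gamma^s,\Omega^s$ for the images of $\Sigma,\Gamma,\Omega$. We denote by $\nu^s,h^s,\chi^s$ the quantities attached to $\Sigma^s$, with the same constant $\kappa$ in \eqref{eq:chi}.

\begin{proposition}\label{prop:flow}
Let $E\supset E_0$ be thin and $c>0$. There are two smooth flows preserving $W$, called inward and outward, and an open neighbourhood $\cU\subset\R^{n+1}$ of $E$, such that the following hold for small $s>0$.
\begin{enumerate}
\item[(i)] $\ip{\nu^s+k}{N_i}>0$ for $x\in\Gamma^s$ and $i\in I(x)$.
\item[(ii)] For the inward flow, $\Omega^s\subset\Omega$ and $\operatorname{dist}(\Omega^s,\Omega')\ge s$. For the outward flow, $\Omega^s\supset\Omega$.
\item[(iii)] On $(\Sigma^s\setminus\Gamma^s)\cap\cU$, for every $p\ge cs$,
\begin{equation}\label{eq:strict}
\tr\chi^s<\frac{p|\chi^s|^2}{1+p|\chi^s|}.
\end{equation}
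\item[(iv)] If $p_0>0$ is fixed and $s$ is small enough, then \eqref{eq:strict} holds on all of $\Sigma^s\setminus\Gamma^s$ for $p\ge p_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $z\in\Sigma$ the functions $d_i$, $i\in I(z)$, are part of a coordinate system. By transversality and a partition of unity, there is a smooth field $\zeta$, supported near $\Sigma$ and tangent to every $\{d_i=0\}$, with $\ip\zeta\nu>0$ on $\Sigma$.

There is also a smooth function $\psi$ with $\ip{\nabla^\Sigma\psi}{N_i}>0$ for $z\in\Gamma$ and $i\in I(z)$. To construct it, let $\Gamma_j=\{z\in\Sigma:|I(z)|\ge j\}$, and suppose by downward induction that the inequalities hold on $\Gamma_{j+1}$. The points of $\Gamma_j$ where they fail form a compact set on which $|I|=j$. At such a point $z$ the vectors $\nabla^\Sigma d_i$, $i\in I(z)$, are independent. So some linear combination $d$ of these $d_i$ satisfies the inequalities near $z$. Since $d$ vanishes on $\Gamma_j$ near $z$, multiplying it by a nonnegative cutoff creates no negative term on $\Gamma_j$. Adding large multiples of finitely many such products to $\psi$ completes the induction.

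Let $\Phi_s$ be the flow of $-\varphi\zeta$, where
\[
\varphi=\varphi_0-\eta,\qquad\varphi_0=\pm e^{\pm K\psi},
\]
and $\eta$ comes from Lemma~\ref{lem:eta}. The upper signs give the inward flow. Along $\Gamma$,
\[
\frac d{ds}\Big|_{s=0}\ip{\nu^s+k}{N_i}\circ\Phi_s=\ip\zeta\nu\ip{\nabla^\Sigma\varphi}{N_i}+O(|\varphi|),
\]
with a constant independent of $\varphi$. Since $\nabla\varphi_0=K|\varphi_0|\nabla\psi$, we can fix $K$ large and then $\varepsilon$ small so that this derivative is positive and $\pm\varphi\ge|\varphi_0|/2$ on $\Sigma$. This proves (i).

Multiplying $\zeta$ by a constant, we may assume that $|\varphi_0|\ip\zeta\nu\ge4$. The normal speed of the flow on $\Sigma$ is then at least $2$. Since $\Sigma$ is compact and $C^1$, (ii) follows.

It remains to choose the constant $A$ of Lemma~\ref{lem:eta}. On $\Sigma\setminus\Gamma$ we have
\begin{equation}\label{eq:hs}
h^s(D\Phi_sv,D\Phi_sv')=\ip{D\Phi_s\nu}{\nu^s}\,h(v,v')-\ip{D^2\Phi_s(v,v')}{\nu^s}.
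\end{equation}
The $C^1$ norm of $\eta$ is at most $\varepsilon$. Hence there are a constant $C_0$ \emph{independent of $\eta$} and a constant $C_\eta$ such that, for $s$ small depending on $\eta$,
\[
\tr\chi^s\le s\bigl(C_0(1+|\chi|)-\varpi\ip\zeta\nu\tr_\Sigma D^2\eta\bigr),\qquad
\bigl||\chi^s|-|\chi|\bigr|\le s(C_0|\chi|+C_\eta)
\]
at corresponding points. Put $t=|\chi^s|$ and $C_1=2C_0$. For small $s$ we have $|\chi|\le2t+1$, so
\[
\tr\chi^s\le s\bigl(C_1+C_1t-\varpi\ip\zeta\nu\tr_\Sigma D^2\eta\bigr).
\]
On the other hand, if $p\ge cs$ and $2C_1s\le1$, then
\[
\frac{pt^2}{1+pt}\ge\frac12\min\{t,\,cst^2\}\ge s\Bigl(C_1t-\frac{C_1^2}{2c}\Bigr).
\]
Choose $A$ so that $\varpi\ip\zeta\nu\tr_\Sigma D^2\eta>C_1+C_1^2/(2c)$ on $E$, and hence near $E$. This proves (iii), with no bound on $h$ near $\Gamma$.

The points of $\Sigma^s\setminus\cU$ come from a fixed compact subset of $\Sigma\setminus E_0$. There $|\chi^s|$ is bounded away from zero and $\tr\chi^s=O(s)$, which proves (iv).
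\end{proof}

\begin{lemma}\label{lem:touch}
Take either flow and $s>0$ small. Let $x\in\Omega^s$, with $x\ne0$ if the vertex is $k$-exceptional.
\begin{enumerate}
\item[(i)] Suppose that $x$ is a local maximum on $\Omega^s$ of a smooth function whose gradient at $x$ is a positive multiple of a unit vector $\omega$. If $\ip{\omega+k}N\le0$ for all $N\in\cN_x$, then $x\in\Sigma^s\setminus\Gamma^s$ and $\nu^s(x)=\omega$.
\item[(ii)] Let $L(y)=\lambda'|y|^2-2\ip{k'}y-\tau'$, where
\begin{equation}\label{eq:adm}
|k'|^2+\lambda'\tau'=1,\qquad k-k'\in W,\qquad\lambda'-\alpha\tau'\ge\kappa .
\end{equation}
Then $L|_{\Omega^s}$ does not have a local maximum with value $0$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $x\notin\Sigma^s$. Then $\omega\in\cN_x$, so $\ip k\omega\le-1$. If $x=0$, then $0\in\Omega$ because $s$ is small, and the vertex is $k$-exceptional, which was excluded. If $x\ne0$, its ray meets $\Sigma^s$. At the meeting point, Proposition~\ref{prop:flow}(i) and transversality give $\ip k\omega\ge-\ip{\nu^s}\omega>-1$, a contradiction. Hence $x\in\Sigma^s$. The Lagrange multiplier rule gives $\omega=c\nu^s+\sum_{I(x)}c_iN_i$ with nonnegative coefficients, and Lemma~\ref{lem:corner} applies.

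(ii) At such a maximum $\omega=\lambda'x-k'$ is a unit vector, and $\ip{\omega+k}N=\ip{k-k'}N\le0$ on $\cN_x$. By (i) and the second derivative test, $h^s\ge\lambda'I$ at $x$. Therefore $\chi^s\ge(\lambda'-\alpha\tau'-\kappa)I\ge0$. So $\tr\chi^s\ge|\chi^s|$, contrary to Proposition~\ref{prop:flow}(iv).
\end{proof}

\section{A reflection principle}\label{sec:refl}

From now on $\kappa>0$ if $\alpha\ne0$. The polynomial $\rho^2$ is positive somewhere, since otherwise \eqref{eq:P} would give $f\le0$, contradicting Lemma~\ref{lem:mink}. Let $J=(\tau_-,\tau_+)$ be the rightmost component of $\{\rho^2>0\}$. If $\tau_-$ is finite, then $\kappa>0$ and $(\rho^2)'(\tau_-)\ge0$, so
\begin{equation}\label{eq:lambda}
\lambda_-:=\kappa+\alpha\tau_-\ge\kappa/2>0 .
\end{equation}
Put $\tau_*=\tau_-$ in this case, and $\tau_*=\min_\Omega q$ otherwise. In this section we assume that
\begin{equation}\label{eq:start}
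q<\tau_+\quad\text{on }\Omega .
\end{equation}
This will be checked in Section~\ref{sec:proofs}. For $\tau\in J$ define
\[
Z_\tau(x,y)=|x-y|^2+\frac{\ell_\tau(x)\,\ell_\tau(y)}{\rho^2},\qquad D_\tau(x)=\{y\in\R^{n+1}:Z_\tau(x,y)<0\}.
\]
Suppose that $a:=\ell_\tau(x)/\rho^2$ is positive. We have
\begin{equation}\label{eq:expand}
Z_\tau(x,y)=(1+\lambda a)|y|^2-2\ip{x+ak}y+|x|^2-a\tau .
\end{equation}
When $1+\lambda a>0$, completing the square shows that $D_\tau(x)$ is the ball with
\begin{equation}\label{eq:ball}
\text{radius }\ \beta=\frac a{1+\lambda a}\qquad\text{and centre }\ \frac{x+ak}{1+\lambda a}=x-\beta P_\tau(x).
\end{equation}
This is the reflection of $x$. It shrinks to $x$ as $\tau\uparrow q(x)$.

\begin{lemma}\label{lem:alg}
Let $\tau\in J$, $\ell_\tau(x)>0$ and $Z_\tau(x,y)=0$. Put $b=-\ell_\tau(y)/\rho^2$ and $e=y-x$. Then $b>0$, $|e|^2=\rho^2ab$, and
\[
\nabla_xZ_\tau=-2b\,\omega,\quad\nabla_yZ_\tau=2a\,\omega',\qquad\text{where}\quad
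\omega=P_\tau(x)+\frac eb,\quad\omega'=P_\tau(y)+\frac ea .
\]
Moreover $|\omega|=1$ and $\omega'=R\omega$, where $R$ is the reflection across $e^\perp$. For $v\perp\omega$ and $v'\perp\omega'$,
\[
D_xD_yZ_\tau(v,v')=-2\ip{Rv}{v'} .
\]
\end{lemma}

\begin{proof}
We have $e\neq0$ because $Z_\tau(x,x)>0$, and the first assertions follow from the definitions. Expanding $\ell_\tau(y)-\ell_\tau(x)$ gives
\[
2\ip{P_\tau(x)}e=-\rho^2(a+b+\lambda ab).
\]
Together with \eqref{eq:P}, this yields $|\omega|=1$ and $2\ip\omega e/|e|^2=1/b-1/a-\lambda$. Hence $R\omega=P_\tau(x)+\lambda e+e/a=\omega'$. Finally,
\[
D_xD_yZ_\tau(v,v')=-2\ip v{v'}+\frac4{\rho^2}\ip{P_\tau(x)}v\ip{P_\tau(y)}{v'}
=-2\ip v{v'}+\frac{4\ip ev\ip e{v'}}{|e|^2}.\qedhere
\]
\end{proof}

Next we check that a reflected ball cannot first reach $\Omega'$ from outside the cone.

\begin{lemma}\label{lem:ball}
Let $x\in\Omega$ and $\tau_*<\tau<q(x)$. Suppose that $D_t(x)\cap\Omega'=\emptyset$ for all $t\in[\tau,q(x))$. Then $D_\tau(x)$ is a ball and $\partial D_\tau(x)\cap\Omega'\subset\Sigma$.
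\end{lemma}

\begin{proof}
Write $D_t=D_t(x)$ and $q=q(x)$, and evaluate $\lambda$ and $a$ at $t$. We begin with two observations.

First, $1+\lambda a>0$ unless $\alpha>0$, $\tau_-=-\infty$ and $t<0$. To see this we may assume that $\lambda<0$. If $\alpha>0$, this forces $t<0$, and $\tau_-=-\infty$ by \eqref{eq:lambda}. If $\alpha\le0$, we use the identity
\[
\rho^2(t)(1+\lambda a)=\rho^2(q)-\alpha(q-t)(q+\lambda|x|^2).
\]
Here $\rho^2(q)>0$, and for $\alpha<0$ we have $\lambda|x|^2\ge\lambda/|\alpha|>-t>-q$.

Second, suppose that $D_t$ is a ball disjoint from $W$. Let $y$ be the point of $W$ nearest to its centre, and let $N\in\cN_y$ be the unit vector pointing to the centre. By \eqref{eq:ball} we have $\ip{x+ak}N\ge a$, and so
\begin{equation}\label{eq:leave}
\ip kN\ge1 .
\end{equation}

If $D_\tau$ is a ball meeting $W$, then each point of $\partial D_\tau\cap W$ is a limit of points of $D_\tau\cap W\subset\Omega$, and the conclusion holds.

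Assume that the vertex is $(-k)$-exceptional. Then $\ip k\cdot\le0$ on $W$ by Lemma~\ref{lem:vertex}. So $\min_\Omega q\ge0$ if $\alpha>0$, and $D_\tau$ is a ball by the first observation. If it misses $W$, a point $y\in\partial D_\tau\cap\Omega'$ would carry a normal satisfying \eqref{eq:leave}. By Lemma~\ref{lem:ray} this is impossible, since $0\in\Omega$. The conclusion holds in this case too.

Assume now that the vertex is not $(-k)$-exceptional. We claim that every $D_t$ is a ball meeting $W$. If not, let $t_1$ be the supremum of the values of $t$ for which this fails.

Suppose that $t_1<q$ and $1+\lambda a=0$ at $t_1$. Then $t_1<0$. By \eqref{eq:expand}, the function $Z_{t_1}(x,\cdot)$ is affine and positive at $0$. It is nonnegative on $\Omega'$, so its linear part is nonnegative on $W$. It is therefore positive on $\Omega$. Hence $D_t$ misses $W$ for $t$ slightly above $t_1$, a contradiction.

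Suppose that $t_1<q$ and $1+\lambda a>0$ at $t_1$. Then the ball $D_{t_1}$ misses $W$, and its closure contains a point $y\in\Omega$. This point carries a normal satisfying \eqref{eq:leave}. If instead $t_1=q$, passing to the limit in \eqref{eq:leave} gives the same for $y=x$. In both cases $y=0$ by Lemma~\ref{lem:ray}, so the vertex is $(-k)$-exceptional, a contradiction.
\end{proof}

\begin{proposition}\label{prop:refl}
Let $G$ be an open and closed subset of $\{x\in\Omega:q(x)>\tau_-\}$, with $0\notin G$ if the vertex is $k$-exceptional. Then
\[
Z_\tau(x,y)\ge0\qquad\text{for }x\in G,\quad y\in\Omega',\quad\tau_*<\tau<q(x).
\]
\end{proposition}

\begin{proof}
Suppose not, and let $\tau_0$ be the supremum of the values of $\tau$ for which the inequality fails. By \eqref{eq:start}, $\tau_0\in J$. Let $C$ be a Lipschitz constant for $\ell_\tau$ on $\Omega$, valid for all $\tau$ near $\tau_0$. The set
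\[
E=E_0\cup\{z\in\Sigma:q(z)=\tau_0,\ f(z)=0\}
\]
is thin, because $|\nabla^\Sigma\ell_{\tau_0}|^2=4\rho^2(\tau_0)>0$ on the second piece by \eqref{eq:P}. Take the inward flow of Proposition~\ref{prop:flow} for this $E$ and $c=1/(2C)$.

\emph{Step 1. A first contact.} Let $\tau(s)$ be the supremum of the values for which the inequality fails with $x\in G\cap\Omega^s$. The set $\Omega\setminus\Sigma$ is dense in $\Omega$, and each of its points lies in $\Omega^s$ for small $s$. Hence $\tau(s)\to\tau_0$ as $s\to0$.

Fix a small $s$ and write $\tau=\tau(s)$. Failure is an open condition, so the inequality holds on $G\cap\Omega^s$ at $\tau$ and at all larger values. Choose $t_j\uparrow\tau$, $x_j\in G\cap\Omega^s$ with $q(x_j)>t_j$, and $y_j\in D_{t_j}(x_j)\cap\Omega'$. We may assume that $x_j\to x\in G\cap\Omega^s$. If $q(x)=\tau$, then $y_j\to x$ by \eqref{eq:ball}, contrary to Proposition~\ref{prop:flow}(ii). So $q(x)>\tau$. By Lemma~\ref{lem:ball} the points $y_j$ are bounded, and they accumulate at some $y\in\Sigma$ with $Z_\tau(x,y)=0$. Thus $(x,y)$ is a local minimum of $Z_\tau$ on $\Omega^s\times\Omega'$. We use the notation of Lemma~\ref{lem:alg}.

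\emph{Step 2. Neither point lies on a wall.} For $N\in\cN_x$ we have $\ip{\omega+k}N=\ip yN/b\le0$. By Lemma~\ref{lem:touch}(i), $x\in\Sigma^s\setminus\Gamma^s$ and $\nu^s(x)=\omega$. In particular $x$ is interior to $W$. For $i\in I(y)$ it follows that
\[
\ip{\omega'-\nu}{N_i}=\ip{\omega'+k}{N_i}=-\frac{\ip x{N_i}}a>0 .
\]
The multiplier rule on $\Omega'$ and Lemma~\ref{lem:corner}, applied to $-\omega'$ and $-\nu$, give $y\in\Sigma\setminus\Gamma$ and $\nu(y)=\omega'$.

\emph{Step 3. Second derivatives.} The Hessian of $Z_\tau$ on $\Sigma^s\times\Sigma$ is nonnegative at $(x,y)$. By Lemma~\ref{lem:alg}, this says that
\[
\bigl(I+b(h^s-\lambda I)\bigr)(v,v)-2\ip{Rv}{v'}+\bigl(I-a(h-\lambda I)\bigr)(v',v')\ge0
\]
for $v\in T_x\Sigma^s$ and $v'\in T_y\Sigma$. Since $\kappa-\lambda=-\alpha\tau$ and $\ell_\tau(x)=|e|^2/b$,
\[
\kappa+2\alpha\ip x\omega-\lambda\varpi(x)=\alpha\ell_\tau(x)+\frac{2\alpha\ip xe}b=\frac{\varpi(y)-\varpi(x)}b .
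\]
In the same way, $\kappa+2\alpha\ip y{\omega'}-\lambda\varpi(y)=(\varpi(y)-\varpi(x))/a$. By \eqref{eq:chi}, the two diagonal blocks are therefore
\[
\frac{\varpi(y)I+b\chi^s}{\varpi(x)}\qquad\text{and}\qquad\frac{\varpi(x)I-a\chi}{\varpi(y)} .
\]
Put $p=b/\varpi(y)$ and $p'=a/\varpi(x)$, and rescale $v$ and $v'$ by reciprocal factors. We obtain
\begin{equation}\label{eq:hess}
(I+p\chi^s)(v,v)-2\ip{Rv}{v'}+(I-p'\chi)(v',v')\ge0 .
\end{equation}
As $R$ maps $T_x\Sigma^s$ isometrically onto $T_y\Sigma$, both blocks are positive definite. Let $v_i$ be an orthonormal eigenbasis of $\chi^s$, with eigenvalues $\chi_i$. Insert $v=v_i/(1+p\chi_i)$ and $v'=Rv_i$ in \eqref{eq:hess}, and sum over $i$. Since $\tr\chi=0$, we get $\sum_i(1+p\chi_i)^{-1}\le n$. It follows that
\begin{equation}\label{eq:gain}
\tr\chi^s\ge\sum_i\frac{p\chi_i^2}{1+p\chi_i}\ge\frac{p|\chi^s|^2}{1+p|\chi^s|}.
\end{equation}

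\emph{Step 4. The limit $s\to0$.} From $\rho^2(a+b)=\ell_\tau(x)-\ell_\tau(y)\le C|e|$ and $|e|^2=\rho^2ab$, we obtain
\begin{equation}\label{eq:ab}
|e|/C\le a,b\le C|e|/\rho^2 .
\end{equation}
Since $\varpi<2$ and $|e|\ge s$, we have $p\ge c|e|\ge cs$. By \eqref{eq:gain} and Proposition~\ref{prop:flow}(iv), $|e|\to0$ as $s\to0$.

Along a subsequence, $x$ and $y$ thus tend to a point $z\in\Sigma$, and $q(z)=\tau_0$. Both $\omega$ and $R\omega$ tend to $\nu(z)$, so $\ip\omega e=o(|e|)$. By \eqref{eq:ab},
\[
\ip{P_\tau(x)}\omega=1-\ip\omega e/b\longrightarrow1 .
\]
Hence $f(z)=0$ and $z\in E$. So $x\in\cU$ for small $s$ in the subsequence, and \eqref{eq:gain} contradicts Proposition~\ref{prop:flow}(iii).
\end{proof}

\section{Alexandrov-type theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\Sigma$ is totally umbilical, then $\nu=\lambda'x-k$ for a constant $\lambda'$ and a constant vector $k$. Since $\ip xN=0$ on the walls, \eqref{eq:k} holds.

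Conversely, assume \eqref{eq:k} and suppose that $\Sigma$ is not totally umbilical. We keep the notation of Section~\ref{sec:refl}. For $\mu>0$ put
\[
L_\mu(x)=\frac{|\mu x-k|^2-1}\mu,\qquad\Pi(\mu)=\mu^2-\kappa\mu-\alpha(1-|k|^2).
\]
The function $L_\mu$ satisfies \eqref{eq:adm} exactly when $\Pi(\mu)\ge0$. If $\tau_-$ is finite, then $\ell_{\tau_-}=L_{\lambda_-}$ and $\Pi(\lambda_-)=0$. In that case $\Pi\ge0$ on $[\lambda_-,\infty)$ by \eqref{eq:lambda}, and we let $B$ be the ball $\{\ell_{\tau_-}<0\}$.

\emph{Step 1. The choice of $G$.} Suppose first that the vertex is not $k$-exceptional, and set $G=\{x\in\Omega:q>\tau_-\}$. This set is nonempty. Otherwise $\tau_-$ is finite and $L_{\lambda_-}\le0$ on $\Omega^s$ for the inward flow. Since $\max_{\Omega^s}L_\mu>0$ for large $\mu$, the maximum vanishes for some $\mu\ge\lambda_-$, contrary to Lemma~\ref{lem:touch}(ii).

Suppose now that the vertex is $k$-exceptional. By Lemma~\ref{lem:vertex}, each ray of $W$ crosses $B(k,1)$. For $x\in W\setminus\{0\}$ define $\sigma(x)>0$ so that $x/\sigma(x)$ is the point where the ray of $x$ leaves this ball, and put $\sigma(0)=0$. The function $\sigma$ is continuous. For the inward flow, let $1/\mu$ be its maximum on $\Omega^s$, attained at $x\ne0$. Then $L_\mu|_{\Omega^s}$ has a local maximum with value $0$ at $x$, so $\Pi(\mu)<0$ by Lemma~\ref{lem:touch}(ii).

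If $\alpha=0$, this gives $\kappa>0$. If $\alpha\ne0$, it shows that $\kappa^2+4\alpha(1-|k|^2)>0$, and this number is the discriminant of $\rho^2$. In both cases $\tau_-$ is finite, and $\mu<\lambda_-$. Set
\[
G=\{x\in\Omega:\sigma(x)>1/\lambda_-\}.
\]
It is nonempty and omits $0$. It is open and closed in $\{x\in\Omega:q>\tau_-\}$, because $\{\sigma=1/\lambda_-\}\subset\partial B$.

\emph{Step 2. Proof of \eqref{eq:start}.} We may assume that $\tau_+$ is finite. Then either $\alpha<0$, or $\alpha=0$ and $\kappa<0$. We use the outward flow and a family of functions $L$ as in Lemma~\ref{lem:touch}(ii).

If $\alpha<0$, then $\tau_+>0$ because $\kappa>0$. Take
\[
k'=k,\qquad\tau'=\tau_++t,\qquad\lambda'=(1-|k|^2)/\tau',\qquad t\ge0 .
\]
Here $\lambda'-\alpha\tau'-\kappa=-\rho^2(\tau')/\tau'\ge0$, and $L(0)\ne0$.

If $\alpha=0$ and $\kappa<0$, the vertex is not $k$-exceptional by Step~1. Fix $w\in W\setminus\{0\}$ and take
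\[
k'=k-tw,\qquad\lambda'=\kappa,\qquad\tau'=(1-|k'|^2)/\kappa,\qquad t\ge0 .
\]

In both cases \eqref{eq:adm} holds, and $\max_{\Omega^s}L<0$ for large $t$. By Lemma~\ref{lem:touch}(ii) this maximum never vanishes. At $t=0$ we have $L=\ell_{\tau_+}$, so $\ell_{\tau_+}<0$ on $\Omega\subset\Omega^s$.

\emph{Step 3. The sign of $f$.} Proposition~\ref{prop:refl} now applies. Let $x\in G\cap(\Sigma\setminus\Gamma)$ with $q(x)>\tau_*$. For $\tau$ slightly below $q(x)$, the ball \eqref{eq:ball} lies in $\Omega$. Hence $x+\beta(\nu(x)-P_\tau(x))\in\Omega$, and letting $\tau\uparrow q(x)$ gives $f(x)\ge0$.

We claim that $\Sigma\setminus\{q=\tau_*\}\subset G\cap\{q>\tau_*\}$. If $\tau_-=-\infty$, then $G=\Omega$ and this is clear. Otherwise fix $x\in G$ and let $\tau\downarrow\tau_-$ in the inequality $\rho^2Z_\tau(x,y)\ge0$. This gives $\ell_{\tau_-}\ge0$ on $\Omega'$, that is,
\begin{equation}\label{eq:B}
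B\cap\Omega'=\emptyset .
\end{equation}
The claim follows if the vertex is not $k$-exceptional. If it is, then $\{\sigma\ge1/\lambda_-\}$ is open and closed in $W\setminus B$, since every ray crosses $B$. This set meets $\Sigma$, as one sees by following the ray of a point of $G$ outwards. So it contains the connected set $\Sigma$, and the claim follows again.

Thus $f\ge0$ away from $\{\ell_{\tau_*}=0\}$, which is a sphere or a hyperplane. Its intersection with $\Sigma$ is nowhere dense, because $\Sigma\setminus\Gamma$ is analytic and not totally umbilical. Hence $f\ge0$ on $\Sigma$, contradicting Lemma~\ref{lem:mink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
In a simplicial cone the normals $N_i$ form a basis, so the equations $\ip k{N_i}=\cos\theta_i$ have a solution. This proves (ii).

For a circular cone with axis $e_{n+1}$, the normals are $N=\cos\gamma\,u-\sin\gamma\,e_{n+1}$ with $u\in\mathbb S^{n-1}$. So \eqref{eq:k} holds for $k=-(\cos\theta/\sin\gamma)e_{n+1}$. By Theorem~\ref{A} we have $\nu=\lambda'x-k'$ with $\lambda'$ and $k'$ constant, and then $\ip{k-k'}N=0$ on $\Gamma$. Near its farthest point from the vertex, $\Gamma$ is a graph over an open set of directions $u$. The corresponding normals span $\R^{n+1}$. Hence $k'=k$, which gives the rotational symmetry.
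\end{proof}

\subsection{Higher order mean curvatures}

We normalize $H_r$ by $H_r(I)=1$, and put $H_{n+1}=0$. Let $\mathcal C_r$ be the component of $\{H_r>0\}$ containing $I$ in the space of symmetric matrices. We use the following classical facts (see \cite{CNS,MR}). The cone $\mathcal C_r$ is convex and is preserved by adding nonnegative matrices. On it, $H_r^{1/r}$ is concave and has positive definite derivative. Moreover $H_{r+1}\le H_1H_r$ and $H_1\ge H_r^{1/r}$ on $\mathcal C_r$, and for $r\ge2$ the last inequality is strict except at multiples of $I$.

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $w$ in the interior of $W$ with $|k-w|<1$. Let $\mu>0$ be the largest number such that $|\mu x-k+w|\le1$ on $\Omega$. At a point $x$ of equality we have $x\ne0$, and $\omega=\mu x-k+w$ satisfies $\ip{\omega+k}N<0$ for $N\in\cN_x\setminus\{0\}$. If $x\notin\Sigma$, then $\omega\in\cN_x$ and $\ip k\omega<-1$, contrary to Lemma~\ref{lem:ray}. So $x\in\Sigma$, and Lemma~\ref{lem:corner} shows that $x\notin\Gamma$ and $h\ge\mu I$ at $x$.

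After scaling, we may therefore assume that $H_r=1$. By connectedness and boundedness, $h$ stays in a compact subset of $\mathcal C_r$. The equation is elliptic, so $\Sigma\setminus\Gamma$ is analytic. Suppose that $\Sigma$ is not totally umbilical, and set $\alpha=0$, $\kappa=1$ and $\chi=h-I$. In Sections~\ref{sec:def} and~\ref{sec:refl}, the condition $\tr\chi=0$ served to prove \eqref{eq:strict} and \eqref{eq:gain}. We now replace these two inequalities.

\emph{The barriers.} By \eqref{eq:hs},
\[
\frac d{ds}\Big|_{s=0}H_r(h^s)=-\ip\zeta\nu\tr\bigl(DH_r(h)\,D^2\eta|_{T\Sigma}\bigr)+O(1),
\]
where $O(1)$ is independent of $\eta$ and $DH_r(h)$ is uniformly positive definite. With $A$ large in Lemma~\ref{lem:eta}, the derivative is at most $-1$ near $E$. So on $\cU$ we have $H_r(h^s)<1$ for small $s>0$, and $H_r(h^s)>1$ for small $s<0$. Away from $E$, the form $h$ has an eigenvalue above $1$ and an eigenvalue below $1$. Consequently
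\begin{equation}\label{eq:nopoint}
h^s\ge I\ \text{ holds nowhere if }s>0,\qquad h^s\le I\ \text{ holds nowhere if }s<0 .
\end{equation}
In particular Lemma~\ref{lem:touch} remains valid.

\emph{The reflection.} Follow the proof of Proposition~\ref{prop:refl} up to \eqref{eq:hess}, where now $p=b$ and $p'=a$. Since $Z_t(x,y)\ge0$ for $t$ slightly above $\tau$, we have $0\le\partial_\tau Z_\tau(x,y)=b-a+ab$. Thus $\vartheta=a/(b(1+a))$ lies in $(0,1]$. Minimizing \eqref{eq:hess} over $v'$ gives
\begin{equation}\label{eq:Lambda}
h^s(x)\ge(1-\vartheta)I+\vartheta R\Lambda R,\qquad\Lambda=h(y)\bigl(I-a\chi(y)\bigr)^{-1}.
\end{equation}
For $0\le t\le\log(1+a)$, the path $\Lambda_t=h(I-(e^t-1)\chi)^{-1}$ joins $h(y)$ to $\Lambda$ and solves $\Lambda_t'=\Lambda_t^2-\Lambda_t$. As long as it stays in $\mathcal C_r$,
\[
\frac d{dt}H_r=nH_1H_r-(n-r)H_{r+1}-rH_r\ge rH_r(H_1-1).
\]
If $h(y)\ne I$, then no $\Lambda_t$ is a multiple of $I$, and the right side is positive whenever $H_r\ge1$. Hence $\Lambda\in\mathcal C_r$ and $H_r(\Lambda)\ge1$, with equality only if $\Lambda=I$. By \eqref{eq:Lambda} and concavity, $H_r(h^s(x))\ge1$, so $x\notin\cU$.

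By the last paragraph of Step~4 in that proof, $|e|$ stays away from zero as $s\to0$. Using \eqref{eq:ab}, pass to a subsequence along which $a$ and $b$ have positive limits, $h(y)$ converges, and $x\to z\in\Sigma\setminus E$. The matrices $(I-a\chi(y))^{-1}$ stay bounded because $h^s$ does. In the limit, \eqref{eq:Lambda} and $H_r(h(z))=1$ force $\Lambda=I$. Then $h(z)\ge I$, so $h(z)=I$, which contradicts $z\notin E$. Thus Proposition~\ref{prop:refl} holds.

\emph{Conclusion.} Here $\tau_+=\infty$ and $B=B(k,1)$. As in the proof of Theorem~\ref{A}, we obtain \eqref{eq:B}. Run the inward flow for a small negative time $s$. Then $\Phi_s(\Omega')\subset\Omega'$, and $\ip{\nu^s+k}{N_i}<0$ on $\Gamma^s$.

All the balls $B+tw$, $t\ge0$, meet $W$. Let $t$ be the first value for which $\overline B+tw$ meets $\Phi_s(\Omega')$, say at $y$. Then $y$ is a limit of points of $(B+tw)\cap W\subset\Omega^s$, so $y\in\Sigma^s$. The unit vector $\omega'=y-k-tw$ satisfies $\ip{\omega'+k}{N_i}\ge0$ for $i\in I(y)$. Lemma~\ref{lem:corner}, applied to $-\omega'$ and $-\nu^s$, shows that $y\notin\Gamma^s$ and $\nu^s=\omega'$. Hence $h^s\le I$ at $y$, contradicting \eqref{eq:nopoint}.
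\end{proof}

\subsection{The Heintze--Karcher inequality}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $v\ne e_{n+1}$ be a unit vector close to $e_{n+1}$. The region $\{\ip xv\ge\cos\theta\}$ of the closed unit ball lies in $\{x_{n+1}>0\}$. It is cut off by a flat disc with contact angle $\theta$ and normal $\nu=-v$. On this disc the weight
\[
x_{n+1}+\cos\theta\,\nu_{n+1}=\ip{x-\cos\theta\,v}{e_{n+1}}
\]
changes sign. The same is true on a nearby spherical cap with contact angle $\theta$ and small mean curvature $H>0$. For this cap the two sides of the inequality in the statement are equal, by the Minkowski formula of \cite{WX1} (see also the introduction of \cite{WX2}).

Write a small interior piece of the cap, on which the weight is negative, as a graph over a domain of $\R^n$. Add $\varepsilon^2\phi(y)\cos(y_1/\varepsilon)$ to the graphing function, where $\phi\not\equiv0$ is a fixed bump function. As $\varepsilon\to0$, the new hypersurfaces converge to the cap in $C^1$. Their mean curvature is
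\[
H+\phi_1(y)\cos(y_1/\varepsilon)+O(\varepsilon),
\]
where $\phi_1$ is $\phi$ times a nowhere vanishing function. Take $\phi$ so small that $|\phi_1|<H$.

In the limit the right side of the inequality is unchanged. On the left side, $1/H$ is replaced by the average of $(H+\phi_1\cos t)^{-1}$ over a period, which is $(H^2-\phi_1^2)^{-1/2}$. This exceeds $1/H$ wherever $\phi_1\ne0$, and the weight is negative there. The strict inequality follows for small $\varepsilon$.
\end{proof}

\end{document}
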